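\documentclass[11pt, a4paper]{amsart}
\usepackage{a4wide,enumitem,amssymb,mathtools}
\usepackage[colorlinks,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\inpro}[3][{}]{\langle #2 , #3 \rangle_{#1}}
\newcommand{\norm}[2][{}]{\| #2 \|_{#1}}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\dist}{dist}
\setlist[enumerate]{label=(\roman*)}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
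\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\theoremstyle{definition}
\newtheorem{assumption}[lemma]{Assumption}

\begin{document}

\title[Exact convergence rates for the HEIDIH model]{Exact convergence rates for the approximation of the heat modulated infinite dimensional Heston model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The exact order of the pointwise strong error is determined for the finite difference--finite element approximation of the HEIDIH model of Benth, Lord, Di Nunno and Petersson. Let $k$ be the time step, $h$ the mesh size, $D$ the length of the truncated domain and $s>1/2$ the Sobolev smoothness of the noise kernel. First, for a constant direction process, the error is bounded by a multiple of $k^{1/2}+h^{\min(s,3/2)}+e^{-(D-T)^2/(4aT)}$ under Dirichlet boundary conditions. Under Neumann conditions, $3/2$ is replaced by $2$. The previous estimate covered the Dirichlet case, with temporal orders below $1/2$, spatial orders below $\min(s,1)$ and a factor growing with $D$. Second, for weighted Mat\'ern kernels, both orders and the localization exponent are shown to be sharp, and the best orders attainable by any method using the same noise samples are identified. Third, convergence is proved for the state dependent square-root model, again with matching upper and lower bounds.
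\end{abstract}

\maketitle

\section{Introduction}

This paper determines how fast the scheme of Benth, Lord, Di Nunno and Petersson~\cite{BLDP} converges to the HEat modulated Infinite DImensional Heston (HEIDIH) model. We recall the model and the known error estimate, and then describe the new results.

\subsection{The HEIDIH model}
The model belongs to the class introduced in~\cite{BS18}. A forward curve $X$ and its volatility $Y$, both functions of the time to maturity $x\in\R^+$, solve
\begin{equation}\label{eq:model}
\dd X(t)=\partial_xX(t)\dd t+Y(t)\inpro[\cH^r]{Z(t)}{\mathrm{d}B(t)},\qquad
\dd Y(t)=a\,\partial_x^2Y(t)\dd t+\dd W(t)
\end{equation}
for $t\in[0,T]$. Here $\cH^r=H^r(\R^+)\oplus\R$ with $r>1/2$, and $Y$ has a zero Dirichlet or Neumann condition at the origin. The independent Wiener processes $B$ and $W$ have covariance kernels $q_B$ and $q_W$, with reproducing kernel Hilbert spaces $H_{q_B}\hookrightarrow\cH^r$ and $H_{q_W}$. The direction process $Z$ has unit norm. Its two standard choices are a constant, $Z=\eta$, and $Z=Y/\norm[\cH^r]{Y}$, which we call the square-root model.

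\subsection{The known error estimate}
In~\cite{BLDP}, the heat equation is truncated to $(0,D)$ and discretized by linear finite elements of size $h$ and backward Euler steps of size $k$, with the noise sampled at the nodes. The result enters a finite difference approximation $\hat X$ of $X$. The error of interest is
\begin{equation}\label{eq:error}
\cE:=\max_{0\le n,j\le T/k}\E\big[|X(nk,jk)-\hat X(nk,jk)|^2\big]^{1/2}.
\end{equation}
Let $Z=\eta$, let the boundary condition be of Dirichlet type and let $H_{q_W}$ embed into a weighted Sobolev space of order $s>1/2$. Under two further summability conditions on $q_W$, the main result of~\cite{BLDP}, Theorem~5.8 there, states that
\begin{equation}\label{eq:old}
\cE\lesssim k^{s_1}+h^{2s_1}+Dh^{s_2}+e^{-(D+k-2T)^2/(8aT)}\quad\text{for all } s_1<1/2,\ s_2<\min(s,2).
\end{equation}
Sharpness is examined there by simulation. Other boundary conditions and the square-root model are left open in \cite[Section~6]{BLDP}. We know of no later improvement of~\eqref{eq:old}.

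\subsection{Contributions of this paper}
The spatial order in~\eqref{eq:old} is limited by the largest pointwise error in the volatility. For smooth noise, this error is confined to a thin boundary layer, in which a given contract spends little time. We exploit this to obtain
\begin{enumerate}
\item an \textit{improved error estimate for both boundary conditions} (Theorem~\ref{thm:upper}),
\begin{equation}\label{eq:new}
\cE\lesssim k^{1/2}+h^{\kappa}+e^{-(D-T)^2/(4aT)},\qquad
\kappa:=\begin{cases}\min(s,3/2)&\text{(Dirichlet)},\\ \min(s,2)&\text{(Neumann)}.\end{cases}
\end{equation}
\end{enumerate}
The only condition on the noise is $H_{q_W}\hookrightarrow H^s(\R^+)$. For smooth noise, \eqref{eq:new} allows the mesh size $k^{1/3}$, or $k^{1/4}$ in the Neumann case, where~\eqref{eq:old} calls for $k^{1/2}$. For a class of kernels that contains the weighted Mat\'ern kernels, we then
\begin{enumerate}[resume]
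\item \textit{prove that~\eqref{eq:new} is sharp} for every $s>1/2$, with no relation imposed between $h$ and $k$, up to a power of $D$ in the last term (Theorem~\ref{thm:lower}), and
\item \textit{find the minimal error of all methods} that use the same noise samples. It is given by~\eqref{eq:new} with $s$ in place of $\kappa$ (Theorem~\ref{thm:minimal}).
\end{enumerate}
Thus the scheme has optimal orders precisely when $s\le3/2$, or $s\le2$ in the Neumann case. Finally, we
\begin{enumerate}[resume]
\item derive the \textit{exact order for the square-root model}, for both boundary conditions and all admissible $r$ (Theorem~\ref{thm:root}).
\end{enumerate}
This last result shows that~\eqref{eq:new} does not extend to the square-root model.

\subsection{Outline}
Section~\ref{sec:prelim} fixes the setting. Section~\ref{sec:kernel} contains the deterministic estimates behind the upper bounds of Section~\ref{sec:upper}. Lower bounds are proved in Section~\ref{sec:lower}, and the square-root model is treated in Section~\ref{sec:root}. Section~\ref{sec:discussion} compares the results with the literature and lists what remains open.

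\section{Preliminaries}\label{sec:prelim}

This section collects the notation, the assumptions and the definition of the scheme.

\subsection{Notation and function spaces}
As in \cite[Theorem~5.8]{BLDP}, we let $a>0$, $T\ge1$, $h,k\in(0,1]$ and $D\ge2T-k$, with $N_k:=T/k$ and $N_h:=D/h$ integers. In particular, $D\ge T$. We put $t_i:=ik$ and $x_j:=jk$. The points of $h\Z\cap[0,D]$ are called nodes, and the intervals between them cells. We set $b:=0$ in the Dirichlet case and $b:=1$ in the Neumann case, and write
\[
\kappa=\min\Big(s,\frac{3+b}2\Big),\qquad \eps:=(h^2+k)^{1/2},\qquad \Lambda:=\frac{(D-T)^2}{4aT},\qquad d(x):=\min(x,D-x).
\]
The positive constants $c$ and $C$, and those implied by $\lesssim$ and $\asymp$, may depend on the model. They do not depend on $h$, $k$, $D$ or on points in time and space.

For an interval $J$, $H^s(J)$ is the space of restrictions of $H^s(\R)$, with the quotient norm. For $\alpha\ge0$, $H^{s,\alpha}$ is the space with norm $\norm[H^s(\R^+)]{(1+x^2)^\alpha v}$. The space $C^\gamma$ of bounded H\"older functions is only used with $\gamma\in(0,2)\setminus\{1\}$. We write $\Delta_y^2v(x):=v(x+y)-2v(x)+v(x-y)$, $\delta_xv:=v(x)$, and $I_h$ for piecewise linear interpolation at the nodes. We need four standard facts.
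\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} $H^s(\R^+)\hookrightarrow C^\gamma(\R^+)$ for $\gamma\le s-1/2$.
\item\label{F2} If $s>1/2$ and $J$ is a union of consecutive cells, then $\norm[L^2(J)]{v-I_hv}\lesssim h^{\min(s,2)}\norm[H^s(J)]{v}$. If on each cell one interpolates instead by a polynomial of degree $m$ at $m+1$ neighboring nodes in $J$, the order is $\min(s,m+1)$. This is the Bramble--Hilbert lemma of~\cite{DS80}, summed over the cells.
\item\label{F3} For $r\in(0,2)$, by Plancherel's theorem,
\[
\sup_{y>0}y^{-2r}\norm[L^2(y,\infty)]{\Delta_y^2v}^2+\int_0^1y^{-1-2r}\norm[L^2(y,\infty)]{\Delta_y^2v}^2\dd y\lesssim\norm[H^r(\R^+)]{v}^2 .
\]
\item\label{F4} Let $r\in(1/2,3/2)$ and let $J$ be split into intervals $J_1,J_2$ of length at least one. Then $\norm[H^r(J)]{v}\lesssim\norm[H^r(J_1)]{v}+\norm[H^r(J_2)]{v}$ for continuous $v$. This holds because extension by zero is bounded on the functions with zero trace \cite[Chapter~1, Section~11]{LM72}.
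\end{enumerate}

\subsection{The model as a random field}
Let $\Phi_t(y):=(4\pi at)^{-1/2}e^{-y^2/(4at)}$. Given $v$ on $[0,D]$, let $\tilde v$ be its $2D$-periodic extension that is odd if $b=0$ and even if $b=1$. The heat semigroup on $(0,D)$, with the same boundary condition at both ends, is $\cU_D(t)v=\Phi_t*\tilde v$. For $D=\infty$ we reflect at the origin only and write $\cU:=\cU_\infty$. Restrictions from $\R^+$ to $[0,D]$ are left implicit.

Write $W=\sum_me_m\beta_m$, where $(e_m)$ is an orthonormal basis of $H_{q_W}$ and the $\beta_m$ are independent Brownian motions. The truncated volatility is
\[
Y_D(t,x):=\cU_D(t)Y_0(x)+\sum_m\int_0^t\cU_D(t-u)e_m(x)\dd\beta_m(u),
\]
and $Y:=Y_\infty$. A superscript $0$, as in $Y^0$, means that the deterministic initial value $Y_0$ is replaced by zero. By the It\^o isometry, all variances below are time integrals of quantities
\begin{equation}\label{eq:dual}
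\norm[*]{L}^2:=\sum_m|Le_m|^2=\sup\big\{|Lv|^2:\norm[H_{q_W}]{v}\le1\big\},
\end{equation}
where $L$ is a linear functional. This is why no summability condition on $(e_m)$ is needed.

\begin{assumption}\label{ass:upper}
For some $s>1/2$, $H_{q_W}\hookrightarrow H^s(\R^+)$. The odd ($b=0$) or even ($b=1$) extension of $Y_0$ belongs to $C^{\gamma_0}(\R)$ for some $\gamma_0\in(0,2)\setminus\{1\}$ with $\gamma_0\ge\kappa-1$.
\end{assumption}

The hypotheses of \cite[Theorem~5.8]{BLDP} imply Assumption~\ref{ass:upper} with $s=s_W$. Indeed, they include $Y_0\in H_0^1(\R^+)$, so that $\gamma_0=1/2$ is admissible. The next assumption is used for lower bounds only.

\begin{assumption}\label{ass:lower}
For the same $s$ and some $\alpha\ge0$, $H^{s,\alpha}\hookrightarrow H_{q_W}$.
\end{assumption}

Let $q$ be a Mat\'ern kernel of order $s-1/2$ and $q_W(x,y)=(1+x^2)^{-\alpha}q(x-y)(1+y^2)^{-\alpha}$. Then $H_{q_W}=H^{s,\alpha}$ with equivalent norms \cite[Section~2.3]{BLDP}, so both embeddings hold.

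Until Section~\ref{sec:root}, we let $Z=\eta$. Let $\iota\colon H_{q_B}\to\cH^r$ be the embedding. We assume that $c_\eta:=\norm[H_{q_B}]{\iota^*\eta}>0$, since $X$ is deterministic otherwise. Then $\beta:=c_\eta^{-1}\inpro[\cH^r]{\eta}{B}$ is a Brownian motion independent of $W$, and the mild solution of~\eqref{eq:model} is
\begin{equation}\label{eq:X}
X(t,x)=X(0,t+x)+c_\eta\int_0^tY(u,t+x-u)\dd\beta(u).
\end{equation}
If $Y$ is not $\cH^r$-valued, we take~\eqref{eq:X} as the definition of $X$.

\subsection{The scheme}
Let $V_h$ consist of the continuous functions on $[0,D]$ that are affine on each cell and, if $b=0$, vanish at $0$ and $D$. Let $P_h$ be the $L^2$-projection onto $V_h$. Define $\cA_h$ on $V_h$ by $\inpro{\cA_hu}{v}=-a\inpro{u'}{v'}$, and put $R:=(I-k\cA_h)^{-1}$. With $\tau:=t_n+x_j$, the scheme of~\cite{BLDP} reads
\begin{align*}
\hat Y(0)&=P_hY_0,\qquad\hat Y(t_{i+1})=R\big(\hat Y(t_i)+P_hI_h(W(t_{i+1})-W(t_i))\big),\\
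\hat X(t_n,x_j)&=X(0,\tau)+c_\eta\sum_{i=0}^{n-1}\hat Y(t_i,\tau-t_{i+1})\big(\beta(t_{i+1})-\beta(t_i)\big).
\end{align*}
As in \cite[Proposition~5.1]{BLDP}, the It\^o isometry gives
\begin{equation}\label{eq:decomp}
\E|X(t_n,x_j)-\hat X(t_n,x_j)|^2=c_\eta^2\sum_{i=0}^{n-1}\int_{t_i}^{t_{i+1}}\E|Y(u,\tau-u)-\hat Y(t_i,\tau-t_{i+1})|^2\dd u .
\end{equation}

\section{Pointwise estimates for the discrete heat kernel}\label{sec:kernel}

In this section we write $R^nP_h$ as a convolution followed by interpolation, and compare the convolution kernel with $\Phi_{t_n}$. The kernel does not depend on $D$, which makes the estimates uniform in $D$. The Fourier analysis of spline schemes is classical~\cite{T72}, and the contour shift below is the usual tool for local limit theorems, see~\cite{CF24}.

Put $\lambda(\theta):=6(1-\cos\theta)/(2+\cos\theta)$ and $\lambda_h(\xi):=h^{-2}\lambda(h\xi)$. For $n\ge0$, let $g_n$ be the function with Fourier transform
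\[
\hat g_n(\xi):=\xi^{-2}\lambda_h(\xi)\big(1+ak\lambda_h(\xi)\big)^{-n}.
\]
It is even and has integral $\hat g_n(0)=1$.

\begin{lemma}\label{lem:llt}
Let $\ell_n:=(h^2+t_n)^{1/2}$. There is a $c_0>0$ such that
\begin{align}
|g_n(y)|&\lesssim\ell_n^{-1}e^{-c_0|y|/\ell_n},&&n\ge0,\label{eq:gn}\\
\int_\R|g_n(y)-\Phi_{t_n}(y)|\,e^{c_0|y|/(2\ell_n)}\dd y&\lesssim\eps^2\ell_n^{-2},&&n\ge1.\label{eq:llt}
\end{align}
\end{lemma}

\begin{proof}
Write $\ell=\ell_n$ and $\xi^*:=\dist(\xi,2\pi h^{-1}\Z)$. The periodic function $\lambda$ is analytic on $|\operatorname{Im}\theta|\le1$. On the real line, $|\lambda'|\lesssim\lambda^{1/2}$ and $\lambda_h(\xi)\asymp(\xi^*)^2$. For $\zeta=\xi+i\omega$ with $|\omega|\le1/h$, Taylor's formula gives $\lambda_h(\zeta)=\lambda_h(\xi)+i\omega\lambda_h'(\xi)+O(\omega^2)$. Hence
\[
\operatorname{Re}\lambda_h(\zeta)\ge\lambda_h(\xi)-C\omega^2,\qquad|\lambda_h(\zeta)|\lesssim\lambda_h(\xi)+\omega^2 .
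\]
Choose $c_0\le1$ with $aCc_0^2\le1/2$, and let $|\omega|\le c_0/\ell$. For $n\ge1$ we have $k\omega^2\le c_0^2/n$, so
\begin{equation}\label{eq:resolvent}
|1+ak\lambda_h(\zeta)|\ge\big(1-\tfrac1{2n}\big)\big(1+ak\lambda_h(\xi)\big).
\end{equation}
Thus $\hat g_n$ is analytic and $O(|\zeta|^{-2})$ in this strip, and on its boundary lines
\begin{equation}\label{eq:symbol}
|\hat g_n(\zeta)|\lesssim\frac{\lambda_h(\xi)+\ell^{-2}}{\xi^2+\ell^{-2}}\big(1+ak\lambda_h(\xi)\big)^{-n}\lesssim\frac1{1+\ell^2\xi^2}.
\end{equation}
In the last step we used $\lambda_h(1+ak\lambda_h)^{-n}\lesssim\min(h^{-2},t_n^{-1})\lesssim\ell^{-2}$. Moving the Fourier inversion integral to the line $\omega=\operatorname{sign}(y)c_0/\ell$ proves~\eqref{eq:gn}.

Next, let $n\ge1$, $|\xi|\le1/\eps$ and $|\omega|\le c_0/\ell$. Then $|\zeta|\le2/\eps$ and $\lambda_h(\zeta)=\zeta^2(1+O(h^2|\zeta|^2))$. The numbers $(1+ak\lambda_h(\zeta))^{-1}$ and $e^{-ak\zeta^2}$ therefore differ by $O(k\eps^2|\zeta|^4)$. Both have modulus at most $e^{C/n-ck\xi^2}$, the first by~\eqref{eq:resolvent}. A telescoping sum and the bound $t_n|\zeta|^2\le1+t_n\xi^2$ give
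\begin{equation}\label{eq:euler}
\big|(1+ak\lambda_h(\zeta))^{-n}-e^{-at_n\zeta^2}\big|\lesssim\eps^2|\zeta|^2e^{-ct_n\xi^2}.
\end{equation}
The same bound follows for $|\hat g_n(\zeta)-e^{-at_n\zeta^2}|$.

If $t_n\le3\eps^2$, then $\ell\asymp\eps$, and~\eqref{eq:llt} follows by estimating $g_n$ and $\Phi_{t_n}$ separately. Otherwise, $n\ge3$ and $t_n\asymp\ell^2$. By the same contour shift, it then suffices to show that
\[
\int_\R|\hat g_n(\zeta)-e^{-at_n\zeta^2}|\dd\xi\lesssim\eps^2\ell^{-3}\quad\text{for }|\omega|=c_0/\ell .
\]
The range $|\xi|\le1/\eps$ is covered by~\eqref{eq:euler}. For $|\xi|>1/\eps$ we have $|e^{-at_n\zeta^2}|\lesssim\eps^2\xi^2e^{-at_n\xi^2}$, which has the required integral. Since $(1+z)^n\ge(1+nz/3)^3$ for $z\ge0$, the first bound in~\eqref{eq:symbol} gives
\[
|\hat g_n(\zeta)|\lesssim\xi^{-2}\ell^{-2}\big(1+(\ell\xi^*)^2\big)^{-2}.
\]
The integral of this over $1/\eps<|\xi|\le\pi/h$ is $O(\eps^2\ell^{-3})$. Over the period centered at $2\pi m/h$, $m\ne0$, it is $O(h^2m^{-2}\ell^{-3})$. Summation over $m$ completes the proof.
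\end{proof}

\begin{lemma}\label{lem:conv}
For $v\in L^2(0,D)$ and $0\le n\le N_k$, we have $R^nP_hv=I_h(g_n*\tilde v)$ and
\begin{equation}\label{eq:stab}
\norm[L^\infty]{R^nP_hv}\lesssim\min\big(\norm[L^\infty]{v},\,t_n^{-1/4}\norm[L^2(0,D)]{v}\big).
\end{equation}
\end{lemma}

\begin{proof}
By~\eqref{eq:gn}, $\norm[L^\infty]{g_n*\tilde v}\lesssim\norm[L^\infty]{v}$. By the Cauchy--Schwarz inequality and $\ell_n\lesssim1\le D$,
\[
|g_n*\tilde v(x)|^2\lesssim\ell_n^{-1}\int_\R e^{-c_0|y|/\ell_n}|\tilde v(x-y)|^2\dd y\lesssim\ell_n^{-1}\norm[L^2(0,D)]{v}^2 .
\]
So~\eqref{eq:stab} follows from the identity, and both sides of the identity are continuous in $v$. It remains to check it for $\phi=\sin(\xi\,\cdot)$ if $b=0$ and $\phi=\cos(\xi\,\cdot)$ if $b=1$, where $\xi\in\pi D^{-1}\N_0$. The case $\xi=0$ is trivial. Testing with the hat functions gives $-\cA_hI_h\phi=a\lambda_h(\xi)I_h\phi$. Therefore, for $w\in V_h$,
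\[
\lambda_h(\xi)\inpro{I_h\phi}{w}=\inpro{(I_h\phi)'}{w'}=\inpro{\phi'}{w'}=\xi^2\inpro{\phi}{w}.
\]
Thus $P_h\phi=\xi^{-2}\lambda_h(\xi)I_h\phi$, and $R^nP_h\phi=\hat g_n(\xi)I_h\phi=I_h(g_n*\tilde\phi)$.
\end{proof}

We now separate the interior error from the boundary layer.

\begin{proposition}\label{prop:det}
Let $1\le n\le N_k$, $t\in(t_{n-1},t_n]$ and $\ell:=(\eps^2+t)^{1/2}$. For $v\in C^\gamma(\R^+)$ and $x\in[0,D]$,
\[
|(\cU_D(t)-R^nP_h)v(x)|\lesssim\eps^2\ell^{-2}\big(\ell^\gamma+\ell^be^{-cd(x)/\ell}\big)\norm[C^\gamma]{v}.
\]
If the reflection of $v$ at the origin belongs to $C^\gamma(\R)$, then $d(x)$ may be replaced by $D-x$.
\end{proposition}

\begin{proof}
Let $\norm[C^\gamma]{v}=1$ and $z\in[0,D]$. If $|y|<d(z)$, then $|\Delta_y^2\tilde v(z)|\lesssim|y|^\gamma$. For all $y$, this second difference is $O(1)$ if $b=0$, and $O(|y|^{\min(\gamma,1)})$ if $b=1$. Hence
\[
|\Delta_y^2\tilde v(z)|\lesssim|y|^\gamma+|y|^b\mathbf 1_{\{|y|\ge d(z)\}}.
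\]
Under the additional hypothesis, this holds with $D-z$ in place of $d(z)$.

Suppose that $K$ is even, has integral zero and satisfies $\int|K(y)|e^{c_0|y|/(2\ell)}\dd y\lesssim\eps^2\ell^{-2}$. Then
\begin{equation}\label{eq:K}
|K*\tilde v(z)|=\frac12\Big|\int_\R K(y)\Delta_y^2\tilde v(z)\dd y\Big|\lesssim\eps^2\ell^{-2}\big(\ell^\gamma+\ell^be^{-cd(z)/\ell}\big).
\end{equation}
By Lemma~\ref{lem:llt} and $\ell_n\le\ell\le\sqrt2\ell_n$, this applies to $K=\Phi_{t_n}-g_n$. It also applies to $K=\Phi_t-\Phi_{t_n}$ and to $K=\Delta_y^2\Phi_t$ with $|y|\le h$. Indeed, differentiating the Gaussian shows that their weighted integrals are $O(\min(1,\eps^2/t))$.

By Lemma~\ref{lem:conv},
\[
(\cU_D(t)-R^nP_h)v=I_h\big((\Phi_t-g_n)*\tilde v\big)+(I-I_h)(\Phi_t*\tilde v).
\]
On the cell containing $x$ we have $d(z)\ge d(x)-\ell$, so~\eqref{eq:K} bounds the first term. The second term $f$ vanishes at the ends of this cell. Let $|f|$ attain its maximum over the cell at $z$, and let $y$ be the distance from $z$ to the nearer end. Then $|f(z)|\le|\Delta_y^2f(z)|=|(\Delta_y^2\Phi_t)*\tilde v(z)|$, and~\eqref{eq:K} applies again.
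\end{proof}

\section{Upper error bounds}\label{sec:upper}

We first estimate the error in the volatility at a given point. We then sum this estimate along the characteristics in~\eqref{eq:decomp}.

\subsection{The stochastic heat equation}
Put $G_0(z):=z^{-2}$ and $G_1(z):=\log(2+1/z)$. The next result refines \cite[Proposition~5.4]{BLDP} by tracking the distance to the boundary.

\begin{proposition}\label{prop:Y}
Let Assumption~\ref{ass:upper} hold, and let $\gamma\in(0,2)\setminus\{1\}$ satisfy $\gamma\le s-1/2$. For $0\le n\le N_k$ and $x\in[0,D]$,
\[
\E|Y_D^0(t_n,x)-\hat Y^0(t_n,x)|^2\lesssim h^{2\min(s,2)}+\eps^{2\min(1+\gamma,2)}+\eps^4G_b(\eps+d(x)).
\]
\end{proposition}

\begin{proof}
By the It\^o isometry, the left-hand side is at most
\[
2\sum_{l=1}^n\int_{t_{l-1}}^{t_l}\norm[*]{\delta_x(\cU_D(t)-R^lP_h)}^2\dd t+2k\sum_{l=1}^n\norm[*]{\delta_xR^lP_h(I-I_h)}^2 .
\]
By~\eqref{eq:dual}, \eqref{eq:stab} and~\ref{F2}, the second term is at most $Ch^{2\min(s,2)}k\sum_lt_l^{-1/2}\lesssim h^{2\min(s,2)}$. For the first term we use~\ref{F1} and Proposition~\ref{prop:det}, and substitute $\ell=(\eps^2+t)^{1/2}$. This bounds it by
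\[
C\eps^4\int_\eps^{\sqrt{2+T}}\big(\ell^{2\gamma-3}+\ell^{2b-3}e^{-2cd(x)/\ell}\big)\dd\ell\lesssim\eps^{2\min(1+\gamma,2)}+\eps^4G_b(\eps+d(x)).\qedhere
\]
\end{proof}

We also need the regularity of the volatility along characteristics, without loss in the exponent.

\begin{lemma}\label{lem:reg}
Let Assumption~\ref{ass:upper} hold, let $D\in[2T,\infty]$ and let $\tau=t_n+x_j$ with $n,j\le N_k$. Then
\[
\sum_{i=0}^{n-1}\int_{t_i}^{t_{i+1}}\E|Y_D(u,\tau-u)-Y_D(t_i,\tau-t_{i+1})|^2\dd u\lesssim k .
\]
\end{lemma}

\begin{proof}
For $t\le T$ we have $\norm[L^1]{\partial_t\Phi_t}+\norm[L^1]{\Phi_t'}\lesssim1/t$. Hence, for $0\le t'-t\le k$ and $|x-x'|\le k$,
\[
|\cU_D(t')v(x')-\cU_D(t)v(x)|\lesssim\min(1,k/t)\norm[L^\infty]{v}.
\]
In the $i$th integrand, the initial value thus contributes $O((1+i)^{-2})$. The noise before time $t_i$ contributes at most $C\int_0^T\min(1,k/t)^2\dd t\lesssim k$, and the noise after $t_i$ contributes $O(k)$. Integration and summation give the claim.
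\end{proof}

\subsection{The forward price}

\begin{theorem}\label{thm:upper}
Let Assumption~\ref{ass:upper} hold and let $Z=\eta$. There is a constant $C<\infty$ such that for all $h,k\in(0,1]$ and $D\ge2T-k$,
\[
\cE\le C\big(k^{1/2}+h^\kappa+e^{-(D-T)^2/(4aT)}\big).
\]
\end{theorem}

\begin{proof}
By~\eqref{eq:dual} and~\eqref{eq:stab}, the second moments of $Y$ and $\hat Y$ are bounded, so $\cE\lesssim1$. This settles the case $D\le3T$. Let now $D>3T$. In~\eqref{eq:decomp} we insert $Y_D(u,\tau-u)$ and $Y_D(t_i,z_i)$, where $z_i:=\tau-t_{i+1}$. The middle difference contributes $O(k)$ by Lemma~\ref{lem:reg}. We estimate the first difference next, and then the two parts of the last one.

\textit{Localization.} The extensions of $v$ that define $\cU$ and $\cU_D$ agree on $(-D,D)$. Therefore
\[
|(\cU(t)-\cU_D(t))v(x)|\le2\norm[L^\infty]{v}\int_{|y|\ge D-x}\Phi_t(y)\dd y\le2\norm[L^\infty]{v}e^{-(D-x)^2/(4at)}.
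\]
For $x=\tau-u$ and $t\le u\le T$, we have $(D-x)^2/(4at)\ge(D-2T+u)^2/(4au)$. The right-hand side decreases on $0<u\le D-2T$, so it is at least $\Lambda$. Thus $\E|(Y-Y_D)(u,\tau-u)|^2\lesssim e^{-2\Lambda}$.

\textit{The stochastic convolution.} The points $z_i$ have spacing $k\le\eps$ and $G_b$ decreases, so
\[
k\sum_{i<n}G_b(\eps+d(z_i))\lesssim kG_b(\eps)+\int_0^TG_b(\eps+z)\dd z\lesssim\eps^{b-1}.
\]
Choose $\gamma\in(0,2)\setminus\{1\}$ with $\kappa-1\le\gamma\le s-1/2$. Proposition~\ref{prop:Y} gives
\[
k\sum_{i<n}\E|(Y_D^0-\hat Y^0)(t_i,z_i)|^2\lesssim h^{2\min(s,2)}+\eps^{2\min(1+\gamma,2)}+\eps^{3+b}.
\]

\textit{The initial value.} The term $i=0$ contributes $O(k)$ by~\eqref{eq:stab}. For $i\ge1$ we use the last statement of Proposition~\ref{prop:det}. Since $D-z_i\ge1$ and $e^{-c/\ell}\lesssim\ell^{\gamma_0}$, it yields
\[
k\sum_{1\le i<n}|(\cU_D(t_i)-R^iP_h)Y_0(z_i)|^2\lesssim\eps^4\int_0^T(\eps^2+t)^{\gamma_0-2}\dd t\lesssim\eps^{2\min(1+\gamma_0,2)}.
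\]

Each power of $\eps$ in the last two displayed bounds has the form $\eps^{2p}$ with $p\ge\max(1,\kappa)$. Since $\eps^{2p}\lesssim k+h^{2\kappa}$ for such $p$, the proof is complete.
\end{proof}

\section{Lower error bounds}\label{sec:lower}

Throughout this section, Assumptions~\ref{ass:upper} and~\ref{ass:lower} hold. We fix a non-negative $\psi\in C_c^\infty((1/2,\infty))$ with $\psi\ge1$ on $[1,3T]$. For both boundary conditions, the kernel of $\cU(t)$ is at least $\Phi_t(x-y)(1-e^{-xy/(at)})$. So, if $f\ge0$ is supported in $[1/2,\infty)$, then
\begin{equation}\label{eq:positive}
\cU(t)f(x)\gtrsim\Phi_t*f(x),\qquad x\ge1,\ 0<t\le T .
\end{equation}

\subsection{Arbitrary methods}
Let $\cG$ be the $\sigma$-algebra generated by all $B(t_i)$ and by the values of all $W(t_i)$ at the nodes. Let $\cE_{\min}$ be the infimum of~\eqref{eq:error} over all $\cG$-measurable $\hat X$. The temporal lower bound below follows the conditioning argument of Clark and Cameron~\cite{CC80}. The other two use functions that vanish at the sample points, as is customary in information-based complexity~\cite{N88}.

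\begin{theorem}\label{thm:minimal}
With $p:=2\alpha+s+5/2$, for all $h,k\in(0,1]$ and $D\ge2T-k$,
\[
k^{1/2}+h^s+D^{-p}e^{-\Lambda}\lesssim\cE_{\min}\lesssim k^{1/2}+h^s+e^{-\Lambda}.
\]
\end{theorem}

\begin{proof}
For the lower bounds we consider $X(T,T)$, whose integrand is $V(u):=Y(u,2T-u)$.

Given $W$ and all $B(t_i)$, the process $\beta$ consists of independent Brownian bridges between the grid points. Hence the conditional mean of $\int_0^TV\dd\beta$ is obtained by replacing $V$ with its average on each time step. It follows that
\[
\cE_{\min}^2\ge\frac{c_\eta^2}{2k}\sum_{i<N_k}\int_{t_i}^{t_{i+1}}\int_{t_i}^{t_{i+1}}\E|V(u)-V(u')|^2\dd u'\dd u .
\]
For $u'<u$, we keep only the noise after time $u'$ and test~\eqref{eq:dual} with $\psi$. This gives
\[
\E|V(u)-V(u')|^2\gtrsim\int_0^{u-u'}|\cU(t)\psi(2T-u)|^2\dd t\gtrsim u-u',
\]
since $\cU(t)\psi(x)$ is continuous and positive on $[0,T]\times[T,2T]$. Thus $\cE_{\min}^2\gtrsim k$.

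Next, let $0\ne f\in H_{q_W}$ vanish at all nodes, and choose the basis with $e_1$ proportional to $f$. Then $\cG\subset\sigma(B,\beta_2,\beta_3,\dots)$. The part of $X(T,T)$ driven by $\beta_1$ is odd in $\beta_1$, so it has mean zero given this larger $\sigma$-algebra. The remaining part is measurable with respect to it. Therefore
\begin{equation}\label{eq:fool}
\cE_{\min}^2\gtrsim\norm[H^{s,\alpha}]{f}^{-2}\int_0^T\int_0^u|\cU(t)f(2T-u)|^2\dd t\dd u .
\end{equation}

Take first $f(x)=\psi(x)(1-\cos(2\pi x/h))$. Then $\norm[H^{s,\alpha}]{f}\lesssim h^{-s}$ and $\int f\ge1$. By~\eqref{eq:positive}, the integrand in~\eqref{eq:fool} is bounded below for $t\ge T/2$. So $\cE_{\min}\gtrsim h^s$.

Take now $f(x)=\psi(D(x-D))$. It is supported in $(D,D+C/D)$, with $\norm[H^{s,\alpha}]{f}\lesssim D^{2\alpha+s-1/2}$ and $\int f\gtrsim1/D$. For $T-1/(2D^2)\le t\le u\le T$ and $y$ in the support of $f$, we have $(y-2T+u)^2/(4at)\le\Lambda+C$. The integrand in~\eqref{eq:fool} is thus at least $cD^{-2}e^{-2\Lambda}$ on a triangle of area $D^{-4}/8$. So $\cE_{\min}\gtrsim D^{-p}e^{-\Lambda}$.

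For the upper bound, let $m:=\lceil s\rceil$. Since $\cE_{\min}\lesssim1$, we may assume $D>3T$ and $h\le1/m$. Run the scheme on a finite element mesh of size at most $k^{1/2}$, but interpolate the noise with degree $m$ at the original nodes. The result is $\cG$-measurable. The interpolation enters the proof of Theorem~\ref{thm:upper} only through~\ref{F2} in Proposition~\ref{prop:Y}, where it now contributes $O(h^{2s})$. The other terms are $O(k+e^{-2\Lambda})$.
\end{proof}

\subsection{The finite element scheme}
Second differences of piecewise linear functions vanish inside the cells. The next lemma bounds those of $Y$ from below.

\begin{lemma}\label{lem:rough}
There is a $y_0\in(0,1/16]$ such that for $y\in(0,y_0]$ and $t\in(0,T]$,
\begin{enumerate}
\item\label{r1} $\E|\Delta_y^2Y^0(t,x)|^2\gtrsim y^4\int_0^{\min(t,y_0^2)}(y^2+u)^{s-5/2}\dd u$ if $x\in[1/4,3/4]$,
\item\label{r2} $\E|\Delta_y^2Y^0(t,x)|^2\gtrsim y^2$ if $b=0$, $t\ge y^2$ and $x\in[y,8y]$, and
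\item\label{r3} $\E|Y^0(t,x)|^2\gtrsim x^{-4\alpha}$ if $t\ge T/2$ and $x\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each left-hand side has the form $\int_0^t\norm[*]{L\,\cU(u)}^2\dd u$. We test~\eqref{eq:dual} with a function $v$ that may depend on $u$.

For~\ref{r1}, let $\rho^2:=y^2+u\le2y_0^2$ and $v(z):=e^{-(z-x)^2/(4\rho^2)}$, so that $\norm[H^{s,\alpha}]{v}\lesssim\rho^{1/2-s}$. On the whole line,
\[
\Phi_u*v(z)=(1+au/\rho^2)^{-1/2}e^{-(z-x)^2/(4(\rho^2+au))},
\]
whose second derivative is at most $-c\rho^{-2}$ for $|z-x|\le y$. Reflection changes $v$ only on $(-\infty,0]$, at distance at least $1/8$ from such $z$. It thus changes this derivative by $O(1)$. For small $y_0$ we obtain $|\Delta_y^2\cU(u)v(x)|\gtrsim y^2\rho^{-2}$, which gives~\ref{r1}.

For~\ref{r2}, let $v(z):=e^{-z^2}$ and $u\in[y^2/2,y^2]$. Then $\cU(u)v(z)=\erf(z/\sqrt{4au})+O(y^2)$ on $[0,9y]$. The error function is strictly concave on $\R^+$, and $(x/y,u/y^2)$ ranges over a compact set. Hence $|\Delta_y^2\cU(u)v(x)|\ge c$ for small $y_0$.

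For~\ref{r3}, let $v:=\psi(\cdot-x)$, so that $\norm[H^{s,\alpha}]{v}\lesssim x^{2\alpha}$, and use~\eqref{eq:positive} for $u\in[T/4,T/2]$.
\end{proof}

\begin{theorem}\label{thm:lower}
With $p$ as in Theorem~\ref{thm:minimal}, for all $h,k\in(0,1]$ and $D\ge2T-k$,
\[
\cE\gtrsim k^{1/2}+h^\kappa+D^{-p}e^{-(D-T)^2/(4aT)}.
\]
In particular, $\cE\asymp k^{1/2}+h^\kappa$ whenever also $D\ge T+\sqrt{2aT\log(1/k)}$.
\end{theorem}

\begin{proof}
Since $\cE\ge\cE_{\min}$, it remains to prove $\cE^2\gtrsim h^{3+b}$, and we may assume $h\le y_0$ and $k\le h/8$. For $m=1,\dots,2N_k$, take $\tau=mk$ and $n=\min(m,N_k)$. By~\eqref{eq:decomp} and Lemma~\ref{lem:reg} on the half-line,
\[
k\sum_{i<n}\E|(Y-\hat Y)(t_i,\tau-t_{i+1})|^2\lesssim\cE^2+k\lesssim\cE^2 .
\]
Multiply by $k$ and sum over $m$. Every point $(t_i,x_j)$ with $i<N_k$ and $j\le N_k$ occurs, namely for $m=i+j+1$. Thus
\begin{equation}\label{eq:average}
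k^2\sum_{i<N_k}\sum_{j\le N_k}\E|(Y-\hat Y)(t_i,x_j)|^2\lesssim\cE^2 .
\end{equation}
Choose $y\in k\N\cap[h/8,h/4]$. Let $S$ be the set of points $x_j\le3/4$ that lie in the middle half of a cell. For $x\in S$, the points $x\pm y$ belong to $k\Z\cap[0,T]$ and to the same cell as $x$. So $\Delta_y^2\hat Y(t_i,x)=0$, and~\eqref{eq:average} gives
\[
\cE^2\gtrsim k^2\sum_{T/2\le t_i<T}\ \sum_{x\in S}\E|\Delta_y^2Y^0(t_i,x)|^2 .
\]
At least $c/k$ points of $S$ lie in $[1/4,3/4]$. By Lemma~\ref{lem:rough}\ref{r1}, each of their terms is at least $ch^4$, so $\cE^2\gtrsim h^4$. At least $h/(4k)$ points of $S$ lie in $[h/4,3h/4]\subset[y,6y]$. If $b=0$, each of their terms is at least $ch^2$ by Lemma~\ref{lem:rough}\ref{r2}, so $\cE^2\gtrsim h^3$. The last claim follows from Theorem~\ref{thm:upper}.
\end{proof}

\section{The square-root model}\label{sec:root}

We now let $Z=Y/\norm[r]{Y}$, where $\norm[r]{\cdot}$ is the norm of $\cH^r$. Here and below, $0/0$ denotes the constant function $1\in\cH^r$. We extend functions on $[0,D]$ to $\R^+$ by setting $Ev(x):=v(D)(D+1-x)_+$ for $x>D$. In the Dirichlet case this is extension by zero. With $\hat Z:=E\hat Y/\norm[r]{E\hat Y}$, the general scheme of \cite[Section~5.1]{BLDP} becomes
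\[
\hat X(t_n,x_j)=X(0,\tau)+\sum_{i=0}^{n-1}\hat Y(t_i,\tau-t_{i+1})\inpro[\cH^r]{\hat Z(t_i)}{B(t_{i+1})-B(t_i)}.
\]
Its mean square error at $(t_n,x_j)$ is
\begin{equation}\label{eq:decomp-root}
\sum_{i=0}^{n-1}\int_{t_i}^{t_{i+1}}\E\big\|\iota^*\big(Y(u,\tau-u)Z(u)-\hat Y(t_i,\tau-t_{i+1})\hat Z(t_i)\big)\big\|_{H_{q_B}}^2\dd u .
\end{equation}
Put $\sigma:=\min(s,1+b)$ and $\mu:=\sigma+1/2$. For $p,m>0$ and $y\in(0,1]$, let
\[
\Theta_{p,m}(y):=\Big(\int_1^\infty\xi^{-2p-1}\min(1,y\xi)^{2m}\dd\xi\Big)^{1/2}\asymp
\begin{cases}y^{\min(p,m)},&p\ne m,\\ y^m\sqrt{\log(e/y)},&p=m.\end{cases}
\]

\begin{theorem}\label{thm:root}
Let Assumption~\ref{ass:upper} hold. Suppose that $H_{q_W}\hookrightarrow H^{s,\alpha}$ and $Y_0\in H^{\sigma,\alpha}$ for some $\alpha>1/4$, and that $1/2<r<\min(s+1/2,3/2)$. Then, for all $h,k\in(0,1]$ and $D\ge2T-k$,
\begin{equation}\label{eq:root}
\cE\lesssim\Theta_{\mu-r,1}(\sqrt k)+h^{-r}\Theta_{\mu,2}(h)+D^{1/2-2\alpha}.
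\end{equation}
If $H_{q_W}=H^{s,\alpha}$ and $H_{q_B}=\cH^r$ with equivalent norms, the reverse inequality holds as well. In the Dirichlet case, this means that
\[
\cE\asymp(h+\sqrt k)^{\min(s,1)+1/2-r}+D^{1/2-2\alpha}.
\]
\end{theorem}

The range of parameters cannot be enlarged. Piecewise linear functions with a kink are not in $H^{3/2}$. Moreover, if $H_{q_W}=H^{s,\alpha}$, then~\ref{F3} and Lemma~\ref{lem:rough} show that $\E\norm[r]{Y^0(T)}^2=\infty$ for $r\ge s+1/2$, and that $\E\norm[L^2]{Y^0(T)}^2=\infty$ for $\alpha\le1/4$.

The upper bound rests on the following estimate.

\begin{lemma}\label{lem:Hr}
Under the conditions of the upper bound in Theorem~\ref{thm:root}, $\sup_{t\le T}\E\norm[r]{Y^0(t)}^2<\infty$, and
\[
\Big(\sum_{1\le i<N_k}\int_{t_i}^{t_{i+1}}\E\norm[r]{Y(u)-E\hat Y(t_i)}^2\dd u\Big)^{1/2}
\]
is bounded by a constant times the right-hand side of~\eqref{eq:root}.
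\end{lemma}

\begin{proof}
Let $\phi_j$ be the $L^2(0,D)$-normalized sine ($b=0$) or cosine ($b=1$) with frequency $\xi_j:=\pi j/D$. Put $|v|_r^2:=\sum_j(1+\xi_j)^{2r}\inpro{v}{\phi_j}^2$. Multiplying $\tilde v$ by a smooth cutoff and interpolating between $r=0$ and $r=2$ gives $\norm[H^r(0,D)]{v}\lesssim|v|_r$. Hence $\norm[r]{Ev}\lesssim|v|_r$ by~\ref{F4}. On the half-line, $\norm[r]{v}$ is bounded in the same way by the sine or cosine transform.

\textit{Step 1: Fourier coefficients.} Let $[v]:=\sum_{m\ge0}\norm[H^\sigma(m,m+2)]{v}$. Since $\alpha>1/4$, the Cauchy--Schwarz inequality gives $[v]\lesssim\norm[H^{\sigma,\alpha}]{v}$. For an interval $J\subset(m,m+2)$ and $\xi\ge0$, we have
\[
\Big|\int_Jf(x)e^{i\xi x}\dd x\Big|\lesssim(1+\xi)^{-\theta}\norm[H^\theta(m,m+2)]{f}
\]
for $\theta=0$ and $\theta=1$, and so for $\theta\in[0,1]$ by interpolation. If $\sigma\le1$, we apply this to $f=v$. If $\sigma>1$, then $b=1$, and for $\xi_j\ge1$ we apply it to $f=v'$ after an integration by parts, which has no boundary terms. In both cases,
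\begin{equation}\label{eq:coeff}
|\inpro{v}{\phi_j}|\lesssim D^{-1/2}(1+\xi_j)^{-\sigma}[v].
\end{equation}
The same bound without $D^{-1/2}$ holds for the transform on the half-line. Together with~\eqref{eq:dual} and $\int_0^Te^{-2at\xi^2}\dd t\lesssim(1+\xi)^{-2}$, this gives
\begin{equation}\label{eq:apriori}
\E\norm[r]{Y^0(t)}^2+\E|Y_D^0(t)|_r^2\lesssim\sup_{\norm[H_{q_W}]{v}\le1}[v]^2\int_0^\infty(1+\xi)^{2r-2\mu-1}\dd\xi<\infty,
\end{equation}
since $r<\mu$. Likewise, $\int_0^T(\norm[r]{\cU(t)Y_0}^2+|\cU_D(t)Y_0|_r^2)\dd t\lesssim[Y_0]^2$.

\textit{Step 2: Truncation.} Let $\chi:=\chi_0(\cdot/D)$, where $\chi_0$ is smooth, equals one on $[0,1/4]$ and vanishes on $[1/2,\infty)$. Split $Y_0$ and each $e_m$ as $v=\chi v+(1-\chi)v$. By the Cauchy--Schwarz inequality, $[(1-\chi)v]\lesssim D^{1/2-2\alpha}\norm[H^{\sigma,\alpha}]{v}$. So Step~1 bounds the contribution of $(1-\chi)v$ to $Y$ and to $EY_D$ separately.

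The function $w:=\cU(t)\chi v-E\,\cU_D(t)\chi v$ is continuous. The two extensions of $\chi v$ agree on $(-3D/2,3D/2)$ and vanish on $(D/2,3D/2)$. Gaussian tail bounds therefore give $|w^{(l)}(x)|\lesssim e^{-c\max(x,D)^2}\norm[L^\infty]{v}$ for $l\le2$ and $x\ne D,D+1$. By~\ref{F4}, $\norm[r]{w}^2\lesssim\sum_{l\le2}\int|w^{(l)}|^2\dd x$, with piecewise derivatives. We apply~\eqref{eq:dual} for each $x$ and $l$, and conclude that
\[
\int_0^T\E\norm[r]{Y(u)-EY_D(u)}^2\dd u\lesssim D^{1-4\alpha}+e^{-cD^2}\lesssim D^{1-4\alpha}.
\]

\textit{Step 3: Discrete coefficients.} Let $\cJ:=\{1,\dots,N_h-1\}$ if $b=0$, and $\cJ:=\{0,\dots,N_h\}$ if $b=1$. Every $w\in V_h$ has an expansion $w=\sum_{j\in\cJ}c_j(w)I_h\phi_j$ in the eigenfunctions of $\cA_h$. With $\sinc z:=\sin(z)/z$, we have the Fourier series
\[
I_he^{i\xi x}=\sum_{m\in\Z}\sinc^2(h\xi/2+\pi m)\,e^{i(\xi+2\pi m/h)x}.
\]
For $0\le\xi\le\pi/h$, the coefficient with $m=0$ is $1-O(h^2\xi^2)$ and at least $4/\pi^2$. The others are $O(h^2\xi^2m^{-2})$. Distinct $j\in\cJ$ involve disjoint sets of frequencies. Hence the functions $\phi_j-I_h\phi_j$, $j\in\cJ$, are orthogonal with respect to $|\cdot|_r$, and, as $r<3/2$,
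\begin{equation}\label{eq:alias}
|\phi_j-I_h\phi_j|_r^2\lesssim h^{4-2r}\xi_j^4,\qquad c_j(w)=\big(1+O(h^2\xi_j^2)\big)\inpro{w}{\phi_j}.
\end{equation}
By~\ref{F2}, $\norm[L^1(0,D)]{v-I_hv}\lesssim h^\sigma[v]$. If $b=0$, setting the two boundary values of $I_hv$ to zero changes it by $O(h[v])$ in $L^1$, and $\sigma\le1$. So $v$ has $L^1$-distance $O(h^\sigma[v])$ from $V_h$. By~\eqref{eq:stab} and duality, $P_h$ is bounded on $L^1$. Thus $\norm[L^1]{v-w}\lesssim h^\sigma[v]$ for both $w=P_hv$ and $w=P_hI_hv$. For these $w$, \eqref{eq:coeff} and~\eqref{eq:alias} yield
\begin{equation}\label{eq:cj}
|c_j(w)-\inpro{v}{\phi_j}|\lesssim D^{-1/2}h^\sigma[v],\qquad|c_j(w)|\lesssim D^{-1/2}(1+\xi_j)^{-\sigma}[v].
\end{equation}

\textit{Step 4: Summation over the modes.} For $u\in[t_i,t_{i+1})$, put $y_j(u):=\inpro{Y_D(u)}{\phi_j}$ and $\hat y_j(u):=c_j(\hat Y(t_i))$, with $\hat y_j:=0$ for $j\notin\cJ$. These scalar processes have the propagators $e^{-at\xi_j^2}$ and $(1+ak\lambda_h(\xi_j))^{-n}$. Let $\norm{\cdot}$ be the norm of $L^2((k,T)\times\Omega)$. For $j\in\cJ$ we have $k\sum_{n=1}^{N_k}(1+ak\lambda_h(\xi_j))^{-2n}\lesssim(1+\xi_j)^{-2}$. So \eqref{eq:dual}, \eqref{eq:coeff} and~\eqref{eq:cj} give, for all $j$,
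\[
\norm{y_j}^2+\norm{\hat y_j}^2\lesssim D^{-1}(1+\xi_j)^{-2\mu-1}.
\]
If $\xi_j\le1/\eps$ and $|t-t_n|\le k$, then by~\eqref{eq:euler} the propagators differ by $O(\eps^2\xi_j^2e^{-ct_n\xi_j^2})$. For such $j$, therefore,
\[
\norm{y_j-\hat y_j}^2\lesssim D^{-1}\Big(h^{2\sigma}(1+\xi_j)^{-2}+(1+\xi_j)^{-2\sigma}\big(\eps^4\xi_j^2+k\big)\Big).
\]
The three terms come from~\eqref{eq:cj}, from the propagators and from the noise on $[t_i,u]$. Note that $\eps^4\xi_j^2\lesssim k+h^4\xi_j^2$ here, whereas $k\xi_j^2+h^4\xi_j^4\gtrsim1$ for $\xi_j>1/\eps$. We insert these bounds and~\eqref{eq:alias} into
\[
Y_D(u)-\hat Y(t_i)=\sum_j(y_j-\hat y_j)(u)\,\phi_j+\sum_{j\in\cJ}\hat y_j(u)(\phi_j-I_h\phi_j),
\]
and compare the sums with integrals in $\xi=1+\xi_j$. The integral over $(k,T)$ of $\E|Y_D(u)-\hat Y(t_i)|_r^2$ is then bounded by a constant times
\[
\int_1^\infty\xi^{2r-2\mu-1}\min(1,k\xi^2+h^4\xi^4)\dd\xi+h^{2\sigma}\int_1^{C/h}\xi^{2r-2}\dd\xi+h^{4-2r}\int_1^{C/h}\xi^{3-2\mu}\dd\xi .
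\]
Since $1/2<r<\mu$, this is $O\big(\Theta_{\mu-r,1}(\sqrt k)^2+h^{-2r}\Theta_{\mu,2}(h)^2\big)$. Together with Step~2, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:root}]
\textit{Upper bound.} The norm in~\eqref{eq:decomp-root} is at most a constant times
\[
|Y(u,\tau-u)-\hat Y(t_i,\tau-t_{i+1})|+|Y(u,\tau-u)|\,\norm[r]{Z(u)-\hat Z(t_i)}.
\]
The first term was estimated in the proof of Theorem~\ref{thm:upper}, and the bound there is dominated by~\eqref{eq:root}. For $i=0$, the second term contributes $O(k)$ to~\eqref{eq:decomp-root}. For $i\ge1$ we use $|Y(u,x)|\lesssim\norm[r]{Y(u)}$ and
\[
\norm[r]{Y(u)}\norm[r]{Z(u)-\hat Z(t_i)}\le2\norm[r]{Y(u)-E\hat Y(t_i)},
\]
and apply Lemma~\ref{lem:Hr}.

\textit{Lower bound.} Now $\iota^*$ is an isomorphism. Take $\tau=2T$, and consider $u\in[T/2,T]$ with $u-t_i\in[k/2,k]$. These $u$ form a set of measure at least $T/4$. Put $x:=2T-u$, and let $F:=Y(u,x)Z(u)$ and $\hat F:=\hat Y(t_i,2T-t_{i+1})\hat Z(t_i)$. It suffices to bound $\E\norm[r]{F-\hat F}^2$ from below, uniformly in $u$.

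We first undo the nonlinearity. Let $\Psi(f):=f\norm[r]{f}/f(x)$, with $\Psi(f):=0$ if $f(x)=0$. Then $\Psi(F)=\pm Y(u)$ almost surely. Moreover, $\Psi(\hat F)$ lies in $EV_h$ and is measurable with respect to the past $\cF_{t_i}$. By Lemmas~\ref{lem:rough}\ref{r3} and~\ref{lem:Hr}, and since $\norm[r]{\cU(u)Y_0}\lesssim\norm[L^2]{Y_0}$, there is a constant $M$ such that
\[
A:=\{|Y(u,x)|\ge1/M,\ \norm[r]{Y(u)}\le M\}
\]
has probability at least $3/4$. On $A$ we have $F(x)\ge M^{-3}$ and $\norm[r]{F}\lesssim M$. So $\Psi$ is Lipschitz, with a fixed constant, on a ball of fixed radius around $F$. Consequently,
\begin{equation}\label{eq:invert}
\norm[r]{F-\hat F}\gtrsim\min\big(1,\ \norm[r]{Y(u)-\Psi(\hat F)},\ \norm[r]{Y(u)+\Psi(\hat F)}\big)\quad\text{on }A .
\end{equation}

Let $\Xi$ be a Gaussian vector in a Hilbert space, with any mean and with covariance of trace $\vartheta^2>0$. Diagonalizing the covariance gives $\E e^{-z\norm{\Xi}^2}\le(1+2z\vartheta^2)^{-1/2}$ for $z>0$. With $z=100/\vartheta^2$, we find that $\IP(\norm{\Xi}\le\vartheta/10)\le e/\sqrt{201}<1/4$. We apply this to $Y(u)\pm\Psi(\hat F)$ conditionally on $\cF_{t_i}$, and separately to the projection of $Y(u)$ onto the orthogonal complement of $EV_h$. The respective traces are
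\[
\vartheta_1^2:=\E\norm[r]{Y^0(u-t_i)}^2,\qquad\vartheta_2^2:=\E\dist(Y^0(u),EV_h)^2 .
\]
For each $l\in\{1,2\}$, \eqref{eq:invert} now shows that $\norm[r]{F-\hat F}\gtrsim\min(1,\vartheta_l)$ with probability at least $1/4$. As the right-hand side of~\eqref{eq:root} is bounded, it remains to estimate $\vartheta_1$ and $\vartheta_2$.

Let $y_1:=y_0\sqrt k/2$, so that $y_1^2\le u-t_i$. By~\ref{F3} and Lemma~\ref{lem:rough}\ref{r1},
\[
\vartheta_1^2\gtrsim k\int_{y_1}^{y_0}y^{2s-2r-2}\dd y\asymp\Theta_{s+1/2-r,1}(\sqrt k)^2 .
\]
If $b=0$, Lemma~\ref{lem:rough}\ref{r2} also gives $\vartheta_1^2\gtrsim\int_0^{y_1}y^{2-2r}\dd y\asymp k^{3/2-r}$. If $b=1$ and $s>2$, then both $s+1/2-r$ and $\mu-r$ exceed one. Thus $\vartheta_1\gtrsim\Theta_{\mu-r,1}(\sqrt k)$ in all cases.

For $\vartheta_2$, let $y:=y_0h$. For $w\in EV_h$, $\Delta_y^2w$ vanishes at all points of $[0,D]$ whose distance from the nodes is at least $y$. These points include $[y,8y]$ and at least half of $[1/4,3/4]$. By~\ref{F3} and Lemma~\ref{lem:rough}, $\vartheta_2\gtrsim h^{-r}\Theta_{s+1/2,2}(h)$, and also $\vartheta_2\gtrsim h^{3/2-r}$ if $b=0$. Thus $\vartheta_2\gtrsim h^{-r}\Theta_{\mu,2}(h)$ in all cases. Finally, $w$ vanishes beyond $D+1$, so Lemma~\ref{lem:rough}\ref{r3} gives $\vartheta_2^2\gtrsim\int_{D+1}^\infty z^{-4\alpha}\dd z\asymp D^{1-4\alpha}$.
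\end{proof}

\begin{remark}
The lower bound concerns the approximation of $X$ for a given $B$. Suppose that $H_{q_B}=\cH^r$ with equal norms. By L\'evy's characterization, $\beta:=\int_0^\cdot\inpro[\cH^r]{Z}{\mathrm dB}$ is then a Brownian motion independent of $W$, for any predictable $Z$ of unit norm. So~\eqref{eq:X} holds with $c_\eta=1$. If only the law of $(X,Y)$ matters, one may sample $\beta$ directly and retain the rates of Theorem~\ref{thm:upper}.
\end{remark}

\section{Discussion and future research}\label{sec:discussion}

The model, the scheme and the decomposition~\eqref{eq:decomp} are due to~\cite{BLDP}. The analysis there combines the maximum norm estimates of~\cite{CLT94} with entropy numbers. Here these tools are replaced by Lemma~\ref{lem:llt} and the identity~\eqref{eq:dual}. The reflection argument for the localization error follows~\cite{C22,BLDP}, and the better exponent comes from applying it along the characteristics.

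Our results agree with the simulations in~\cite{BLDP}, where the largest error in the volatility has order one in $h$ for $s\ge1$. Proposition~\ref{prop:Y} and Lemma~\ref{lem:rough}\ref{r2} locate this error at the boundary. For the heat equation on a fixed domain, with the error measured in $L^2$, spatial orders up to but excluding $3/2$ in the Dirichlet case appear in \cite[Section~5.2]{BLDP}. They also appear in the work of Lord and Petersson~\cite{LP}, which covers semilinear equations in several dimensions and Neumann conditions. Other approximations of Hilbert space valued volatility models are studied in~\cite{BE,K24}. Lower bounds for stochastic heat equations, based on averages or Fourier modes of the noise, are given in~\cite{DG01,MR07,BGJK}. None of these works treats the pointwise error~\eqref{eq:error}, apart from~\cite{BLDP}.

Three questions are left open. For constant $Z$, the localization error is determined only up to a power of $D$. For the square-root model, the lower bound concerns the given scheme and the roughest admissible $B$, and smoother kernels $q_B$ may lead to higher rates. Finally, we have not addressed the fast evaluation of the $\cH^r$ inner products that this scheme requires.

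\end{document}
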